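# The Picard group of the moduli of $G$-bundles on a curve in characteristic $p$

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a smooth projective curve of genus $g\ge 2$ over an algebraically closed field. Over $\mathbf C$, Beauville, Laszlo and Sorger [B-L-S] computed the Picard groups of the moduli stack $\mathcal M_G$ and of the moduli space $M_G$ of semi-stable $G$-bundles, for $G$ classical. To recall their result for adjoint groups, put
$$s=r\ \text{ for } G=\mathbf{PGL}_r,\qquad s=2\ \text{ for } G=\mathbf{PSp}_{2l}\text{ or }\mathbf{PSO}_{2l},$$
and let $N_0$ be $s$ or $2s$ according as the rank of $G$ is even or odd. They prove that the Picard group of each component $M_G^\delta$ is freely generated by $\mathcal D^{N_0}$, where $\mathcal D$ is the determinant bundle of the standard representation.

For the stack, the problem has since been solved for all reductive groups in all characteristics by Biswas and Hoffmann [B-H1], after [L], [T] and [F]. For the moduli space, the simply connected case over $\mathbf C$ is settled by [D-N], [K-N] and [B-K]. In characteristic $p$, Kempf's descent lemma fails. The only case we have found in the literature is then $\mathbf{SL}_r$, for which Hoffmann [Ho] obtains the same answer as over $\mathbf C$ (see also [J-M]).

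We extend the computation of $\operatorname{Pic}(M_G^\delta)$ to characteristic $p$. The main point is the case $p\mid s$, where the answer depends on the genus.

**Theorem A.** *Let $G$ be $\mathbf{PGL}_r$, $\mathbf{PSp}_{2l}$, or $\mathbf{PSO}_{2l}$, with $l\ge3$ and $p\ne2$ in the last case. Let $q$ be the largest power of $p$ dividing $s$. If $q>1$, assume that $X$ is ordinary. For every $\delta\in\pi_1(G)$, the group $\operatorname{Pic}(M_G^\delta)$ is infinite cyclic, generated by $\mathcal D^N$ with*
$$N=\operatorname{lcm}(N_0,\ q^{\,g}).$$

For $\mathbf{PGL}_2$ on a general curve in characteristic $2$, for instance, the generator is $\mathcal D^{2^g}$ instead of $\mathcal D^4$.

The generator also varies with the curve, and the $p$-rank does not suffice to determine it. Let $f$ be the $p$-rank of $X$. Let $h\geq 0$ be the smallest integer such that the $h$-th power of Frobenius kills the nilpotent part of $H^1(X,\mathcal O_X)$.

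**Theorem B.** *Suppose that $p$ divides $r$ exactly once, and let $M^d_{\mathbf{PGL}_r}$ be the component of degree $d$. Assume that $p$ is odd and divides $d$, or that $f\ge2$. Then $\operatorname{Pic}(M^d_{\mathbf{PGL}_r})$ is infinite cyclic, generated by $\mathcal D^N$ with*
$$N=\operatorname{lcm}\bigl(N_0,\ p^{\min(g,\;f+h+1)}\bigr).$$

Thus for $p$ odd and $p^2\nmid r$, the Picard group of the neutral component is determined for every curve.

The upper bounds for $N$ come mostly from vector bundles invariant under the $q$-torsion of the Jacobian. These are variants of Raynaud's bundles [R] whose slope can be prescribed. The lower bounds come from Hecke modifications, a tool already used in [B-L-S, §10], which we apply to direct images under Frobenius.

The method does not cover $\mathbf{PSO}_{2l}$ in characteristic $2$. For non-ordinary curves with $p\mid s$, outside the range of Theorem B, it gives only bounds (Remark 7.3).

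## Notation

The base field $k$ is algebraically closed of characteristic $p>0$, and $v$ is the $p$-adic valuation. The group $G$ is always one of those in Theorem A.

We write $J$ for the Jacobian of $X$, $J[n]$ for its $n$-torsion group scheme, and $\mathcal P$ for a Poincaré bundle. If $S\subset J$ is a finite subgroup scheme, a vector bundle $E$ on $X$ is *$S$-invariant* when the family $E\otimes\mathcal P$ on $X\times S$ is constant.

# Part I: The prime-to-$p$ part of the index

## 1. The moduli spaces

**(1.1)** The variety $M_G^\delta$ is projective. The stack $\mathcal M_G^{\delta,ss}$ is the quotient of a scheme by a reductive group, with $M_G^\delta$ as good quotient ([G-L-S-S], [He]). The unstable locus has codimension $\ge2$, by the dimension count of [B-H2, Lemma 2.1]. Hence $\operatorname{Pic}(M_G^\delta)$ is a subgroup of $\operatorname{Pic}(\mathcal M_G^\delta)$, and divisors on the semi-stable locus extend uniquely to the stack.

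Let $\widetilde G$ be the universal covering of $G$, and $Z$ its scheme-theoretic center. The twisted stack $\mathcal M_{\widetilde G}^\delta$ of [B-L-S, §2] is a torsor over $\mathcal M_G^\delta$ under the stack of $Z$-bundles. The coarse space of the stack of $Z$-bundles is a finite group scheme, which we denote by $H^1(X,Z)$. Thus $H^1(X,\mu_n)=J[n]$.

By [F] and [B-H1, §4], the stack $\mathcal M_{\widetilde G}^\delta$ has only constant functions, and its Picard functor is the discrete group $\mathbf Z$. The integer attached to a line bundle is its *level*. Pull back along a homomorphism of groups multiplies the level by the Dynkin index. The bundle $\mathcal D$, the inverse of the determinant of cohomology, has level $c=1$ in types A and C, and $c=2$ in type D.

Let $n_G\geq 0$ generate the image of the level map $\operatorname{Pic}(M_G^\delta)\to\mathbf Z$. The theorems assert that this map is injective and that $n_G=cN$.

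**(1.2)** Let $U(r,d)$ be the moduli space of semi-stable vector bundles of rank $r$ and degree $d$. Let $M(r,d)$ be a fibre of $\det:U(r,d)\to J^d$. By [Ho], $M(r,d)$ is the moduli space of the twisted stack for $\mathbf{SL}_r$, and its Picard group is freely generated by a bundle $\mathcal L$ of level $r/(r,d)$.

The theta functions used in that proof are defined on $U(r,d)$, so $\mathcal L$ extends to the usual theta bundle $\Theta$ on $U(r,d)$. A line bundle of level $0$ on the stack of vector bundles comes from the Picard stack of $X$ [B-H1, Thm. 5.3.1]. Therefore, as over $\mathbf C$,
$$\operatorname{Pic}U(r,d)=\mathbf Z\,\Theta\oplus{\det}^*\operatorname{Pic}(J^d).$$

**(1.3)** For a subgroup scheme $S\subset J[r]$, let $N(S)$ be the smallest positive level of a line bundle on $M(r,d)$ which descends to $M(r,d)/S$. Thus $N(0)=r/(r,d)$, and $N(S)$ divides $N(S')$ when $S\subset S'$.

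The torsor description in (1.1) gives $M^d_{\mathbf{PGL}_r}=M(r,d)/J[r]$. Hence $n_G=N(J[r])$ in type A.

The vector bundle underlying a semi-stable symplectic bundle is semi-stable, since a maximal destabilizing subbundle would be isotropic. The same holds for orthogonal bundles when $p\ne2$. In types C and D we therefore have a morphism $M_G^\delta\to M(2l,d)/J[2]$, with $d=0$ or $l$. In all cases, $n_G$ divides $c\,N(J[s])$, and $N(0)$ divides $s$.

**Lemma 1.4.** *Let $S\subset S'\subset J[r]$, and put $T=S'/S$. If the $j$-th power of Frobenius kills $T^0$, then $N(S')$ divides $p^j\,|T(k)|\,N(S)$.*

*Proof:* Let $\mathcal N$ be a line bundle on $M(r,d)/S$. The $p^j$-th powers of its transition functions are $T^0$-invariant, so $\mathcal N^{p^j}$ descends to the quotient by $T^0$. Taking the norm under $T(k)$ then multiplies the level by $|T(k)|$. ∎

## 2. Cyclic coverings and Hecke modifications

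For any $n$, prime to $p$ or not, a subgroup $\mu_n\subset J$ is the kernel of $\pi^*$ for a connected étale cyclic covering $\pi:Y\to X$ of degree $n$. Let $\tau$ generate its Galois group. The functors $\pi^*$ and $\pi_*$ preserve semi-stability, and direct images are $\mu_n$-invariant. In particular, *every subgroup $\mu_n$ of $J[r]$ has a fixed point on $M(r,d)$*. This description of fixed points goes back to [N-R].

Call $(L,\gamma)\in\operatorname{Pic}(Y)\times J[n](k)$ an *adapted pair* if $\tau^*L\cong L\otimes\pi^*\gamma$. Adapted pairs form a group. For such a pair, $\pi_*L\otimes\gamma\cong\pi_*L$.

**Lemma 2.1.** *Every $\gamma\in J[n](k)$ belongs to an adapted pair. There is an adapted pair $(L_0,\gamma_0)$ with $\deg L_0=1$, and $\pi^*\gamma_0$ then has order $n$.*

*Proof:* The norm of $\pi^*\gamma$ is trivial, and the norm $k(Y)^*\to k(X)^*$ is surjective by Tsen's theorem. So $\pi^*\gamma$ is represented by a divisor $D$ with $\pi_*D=0$. Such a divisor has the form $\tau^*D'-D'$, which proves the first assertion.

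We now use additive notation. Take $L_1$ of degree $1$, and write $(\tau^*-1)L_1=nx$ with $x\in\operatorname{Pic}^0(Y)$. There is an integral polynomial $Q$ such that $n=\sum_i\tau^{*i}+(\tau^*-1)Q(\tau^*)$. Put $L_0=L_1-Q(\tau^*)x$ and $\gamma_0=\operatorname{Nm}x$. Then $(\tau^*-1)L_0=\pi^*\gamma_0$, and taking norms gives $n\gamma_0=0$.

If $m\pi^*\gamma_0=0$, then $mL_0$ is invariant under the cyclic Galois group, so it descends to $X$. Its degree $m$ is therefore divisible by $n$. ∎

Let $E'$ be a bundle of rank $r$ and degree $d+1$, and let $x\in X$. Let $\mathbf P$ be the projective space of nonzero linear forms $\ell$ on the fibre $E'_x$. The bundles
$$E_\ell=\operatorname{Ker}(E'\to E'_x\xrightarrow{\ \ell\ }k)$$
form a family over $\mathbf P$ with constant determinant, on which $\mathcal D=\mathcal O_{\mathbf P}(1)$.

**Lemma 2.2.** *Let $S$ be a subgroup of $J[r](k)$, and suppose given isomorphisms $\varphi_\alpha:E'\otimes\alpha\to E'$ for $\alpha\in S$. Let $\Sigma\subset\mathbf P$ be a nonempty finite set with $E_\ell$ semi-stable for $\ell\in\Sigma$. There is a divisor of degree $N(S)$ on $\mathbf P$, invariant under the $\varphi_\alpha$, whose support misses $\Sigma$.*

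*Proof:* On the projective variety $M(r,d)/S$, choose a Cartier divisor of level $N(S)$, not necessarily effective, which misses the image of $\Sigma$. Pull it back to the semi-stable stack and extend it to the whole stack. The extension is unique, hence invariant under tensor product with $S$. Its pull back to $\mathbf P$ has the required properties. ∎

**Proposition 2.3.** *Let $n$ be prime to $p$, and consider $M(n,d)$. There are $\alpha,\beta\in J[n]$ such that $n\mid N(\langle\alpha\rangle)$ and, if $n$ is even, $2n\mid N(\langle\alpha,\beta\rangle)$.*

*Proof:* Choose $\alpha$ of order $n$, and let $\pi$ be the corresponding covering. By Lemma 2.1, $(\alpha,\gamma_0)$ is part of a basis $(\alpha,\gamma_0,\gamma_1,\dots)$ of $J[n]$. Adding a multiple of $(L_0,\gamma_0)$ to an adapted pair for $\gamma_1$, we get an adapted pair $(L,\beta)$ with $\deg L=d+1$. The elements $\alpha$, $\beta$ and $\alpha+\beta$ all have order $n$.

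Put $E'=\pi_*L$. On $(E'_x)^*=\bigoplus_{\pi(y)=x}L_y^*$, the element $\alpha$ induces a diagonal operator $A$, and $\beta$ induces an operator $B$ permuting the summands cyclically. We have $AB=\zeta BA$ with $\zeta$ a primitive $n$-th root of $1$. Normalize so that $A^n=B^n=1$. Then $(AB)^n=(-1)^{n-1}$.

If $\ell$ is an eigenvector of $A$, $B$ or $AB$, then $E_\ell$ is invariant under an element of order $n$. A maximal destabilizing subbundle would be invariant too, and taking determinants shows that its rank would be divisible by $n$. Hence $E_\ell$ is semi-stable.

Apply Lemma 2.2 to these eigenvectors, with $S=\langle\alpha\rangle$ or $\langle\alpha,\beta\rangle$. We obtain a homogeneous rational function $\Phi$ of degree $m=N(S)$, defined and nonzero at the eigenvectors. It is semi-invariant, for some character $\chi$, under $\langle A\rangle$ or $\langle A,B\rangle$ respectively.

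Evaluating at the eigenvectors of $A$ gives $\lambda^m=\chi(A)$ for all $\lambda\in\mu_n$. So $n\mid m$ and $\chi(A)=1$. In the second case we get likewise $\chi(B)=1$, hence $\chi(AB)=1$. Evaluating at an eigenvector of $AB$ gives $(-1)^{(n-1)m/n}=1$. ∎

## 3. The Picard group of $M_G^\delta$ away from $p$

**(3.1)** Define a group $H=\prod_i\mathbf{SL}_{n_i}$ mapping to $\widetilde G$ as follows:

- in type A, $H=\mathbf{SL}_r$;
- in type C, $H=(\mathbf{SL}_2)^l$;
- in type D, $H=(\mathbf{Spin}_4)^{l/2}$ for $l$ even, and $H=\mathbf{Spin}_6\times(\mathbf{Spin}_4)^{(l-3)/2}$ for $l$ odd.

Here $\mathbf{Spin}_4=(\mathbf{SL}_2)^2$ and $\mathbf{Spin}_6=\mathbf{SL}_4$. Each simple factor has Dynkin index $1$.

The inverse image $Z'$ of $Z$ is central in $H$ and maps onto $Z$. The map $H^1(X,Z')\to H^1(X,Z)$ is surjective: in types A and C we have $Z'=Z$, and in type D the groups have order prime to $p$, so that $H^1(X,Z')\cong Z'^{\,2g}$.

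Extension of structure group from $H$ preserves semi-stability, by (1.3) and the invariance of semi-stability under central isogenies. Lifting $\delta$ to $\pi_1(H/Z')$, we get an $H^1(X,Z')$-invariant morphism
$$\iota:\prod_iM(n_i,d_i)\longrightarrow M_G^\delta$$
which preserves the level on each factor.

**Proposition 3.2.** *The level map $\operatorname{Pic}(M_G^\delta)\to\mathbf Z$ is injective.*

*Proof:* By (1.1), a line bundle of level $0$ on $\mathcal M_G^\delta$ is given by a character $\chi$ of $H^1(X,Z)$. Suppose that it comes from $M_G^\delta$. Its pull back by $\iota$ is the trivial bundle, linearized by $\chi$. So $\chi$ kills every subgroup scheme of $H^1(X,Z')$ with a fixed point on $\prod M(n_i,d_i)$.

By §2, every subgroup isomorphic to some $\mu_m$ has a fixed point. These subgroups generate the multiplicative part of $H^1(X,Z')$, and the unipotent part has no nontrivial character. Hence $\chi=1$. ∎

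**Proposition 3.3.** *The integers $n_G$ and $cN_0$ have the same prime-to-$p$ part.*

*Proof:* *a) Upper bound.* Let $\mathcal N$ be a line bundle on $\mathcal M_G^{\delta,ss}$ on which all automorphisms of finite order prime to $p$ act trivially. We claim that $\mathcal N^{p^j}$ descends to $M_G^\delta$ for large $j$.

Use the presentation of (1.1), and take a point with closed orbit. The character of its stabilizer is trivial on unipotent elements. It is trivial on semi-simple elements too, because torsion points are dense in a smooth diagonalizable group. So it is trivial on $k$-points, hence killed by a power of $p$. The corresponding power of $\mathcal N$ has an invariant generator along the orbit. By geometric reductivity [M-F-K, App. to Ch. 1], a $p$-power of this generator extends to an invariant generator over a saturated neighborhood. The claim follows by quasi-compactness.

Following [B-L-S, §12], let $\rho$ be one of the representations $E\otimes E^*$ and $\mathsf S^2E\otimes\Lambda^2E^*$ in type A, or $\mathsf S^2E$ and $\Lambda^2E$ in types C and D. In the latter case the associated bundles are twisted by the inverse of the line bundle in which the form takes its values. The determinant bundles $\mathcal D_\rho$ have levels $2r$ and $r^3-2r$ in type A, and $c(2l\pm2)$ otherwise. Their g.c.d. is $cN_0$.

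Let $z$ be an automorphism of order prime to $p$ of a semi-stable $G$-bundle, with underlying vector bundle $E$. Let $\rho(E)=\bigoplus V_\lambda$ be the decomposition into eigenbundles of $z$. Since $\det\rho=1$, Riemann–Roch shows that $z$ acts on $\mathcal D_\rho$ by $\prod\lambda^{-\deg V_\lambda}$.

On a cyclic étale covering $\pi$ of $X$, the automorphism $z$ lifts to an automorphism of $\pi^*E$ of order prime to $p$. Its eigenbundles all have the same slope, because $\pi^*E$ is semi-stable. Hence every $V_\lambda$ has degree $0$. So the claim applies to $\mathcal D_\rho$, and $n_G$ divides $p^jcN_0$ for some $j$.

*b) Lower bound in type A.* Write $r=qn$, with $n>1$ (otherwise there is nothing to prove). Let $F:X'\to X$ be the Frobenius morphism of degree $q$. By the theorem of Mehta and Pauly [M-P], $F_*$ preserves semi-stability. It therefore defines a morphism $M_{X'}(n,d')\to M_X(r,d)$ for a suitable $d'$. This morphism preserves cohomology, hence the level, and it is equivariant for $F^*:J[n]\cong J_{X'}[n]$. Proposition 2.3 gives $n\mid n_G$, and $2n\mid n_G$ if $n$ is even.

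*c) Type C.* We may assume $p\neq2$. Restrict $\iota$ to the first factor, choosing fixed points of $\alpha$ in the others. Proposition 2.3 gives $2\mid n_G$. Restricting $\iota$ to the diagonal gives $4\mid l\,n_G$, so $4\mid n_G$ when $l$ is odd.

*d) Type D.* Put $n=n_1$, so that $cN_0=2n$. Define $z_1,z_2:\mu_n\to Z'$ by
$$z_1(t)=((t,t),(1,1),\dots,(1,1)),\qquad z_2(t)=((t,1),\dots,(t,1))$$
for $l$ even, and by
$$z_1(t)=(t,(t^2,1),\dots,(t^2,1)),\qquad z_2(t)=(t,(1,t^2),\dots,(1,t^2))$$
for $l$ odd. Take $\alpha,\beta$ as in Proposition 2.3. The group generated by $z_1(\alpha)$ and $z_2(\beta)$ acts on the first factor through $\langle\alpha,\beta\rangle$. On each other factor it acts through a cyclic group, hence with a fixed point. Restricting $\iota$ as before gives $2n\mid n_G$. ∎

# Part II: The $p$-part of the index

## 4. Vector bundles invariant under $J[q]$

**(4.1)** We will use Mumford's theorem on theta groups, valid in every characteristic ([S], [MB, Ch. V]). Let $\mathcal H$ be a central extension of a finite commutative group scheme $K$ by $\mathbf G_m$, with nondegenerate commutator pairing. Then $\mathcal H$ has a unique irreducible representation $V$ of weight $1$. Its dimension is $|K|^{1/2}$, and every representation of weight $1$ is a direct sum of copies of $V$. The same holds in weight $-1$, with $V^*$.

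Let $q$ be a power of $p$. Write
$$J[q]=K_1\times K_0,\qquad K_1\cong(\mu_q)^f\times(\mathbf Z/q)^f,$$
with $K_0$ infinitesimal and unipotent, of order $q^{2(g-f)}$.

**Proposition 4.2.** *Assume that $f\ge2$, that $q\mid r$, and that the denominator of $qd/r$ is prime to $p$. Then*
$$v(N(K_1))\le f\,v(q),\qquad v(N(J[q]))\le g\,v(q).$$

*Proof:* Let $S=K_1$ or $J[q]$. Suppose that $W$ is an $S$-invariant vector bundle such that:

- tensor product with $W$ preserves semi-stability;
- the denominator $m$ of $d/r+\mu(W)$ is prime to $p$.

Then $E\mapsto E\otimes W$ is an $S$-invariant morphism from $M(r,d)$ to another moduli space of vector bundles. By (1.2) the target carries a line bundle of level $m$. Its pull back has level $m\operatorname{rk}W$, so $N(S)$ divides $m\operatorname{rk}W$. It suffices to construct such bundles of ranks $q^f$ and $q^g$.

*a) The group $K_1$.* Let $\pi_1,\dots,\pi_f$ be the coverings attached to the $f$ factors $\mu_q$. Let $(L_0,\gamma_0)$ be given by Lemma 2.1 for $\pi_1$. Since $\gamma_0$ has order $q$ and $f\geq 2$, there is a basis $(\gamma_1,\dots,\gamma_f)$ of $J[q](k)$ with $\gamma_2=\gamma_0$. Choose an adapted pair $(L_i,\gamma_i)$ for each $\pi_i$, and put
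$$W_1=\pi_{1*}L_1\otimes\dots\otimes\pi_{f*}L_f .$$
This bundle has rank $q^f$ and is $K_1$-invariant. Tensor product with it preserves semi-stability, by the projection formula.

We may replace $(L_1,\gamma_1)$ by $(L_1\otimes L_0^{\,j},\gamma_1+j\gamma_2)$ for any integer $j$. The $\gamma_i$ remain a basis, and $\mu(W_1)$ increases by $j/q$. Thus $\mu(W_1)$ can be any element of $\frac1q\mathbf Z$, which proves the first inequality.

*b) The group $K_0$.* The inclusion $K_0\subset J$ corresponds to a torsor over $X$ under the Cartier dual $K_0^D$. The universal character of $K_0^D$ associates to this torsor the family $\mathcal P|_{X\times K_0}$.

The Weil pairing is nondegenerate on $K_0$. It identifies $K_0^D$ with $K_0$, and the theta group of $q$ times the principal polarization gives an extension $\mathcal H_0$ of $K_0^D$ as in (4.1). Since $H^2(X,\mathbf G_m)=0$, our torsor lifts to an $\mathcal H_0$-torsor. Let $W_0$ be the vector bundle associated to the irreducible representation $V_0$ of weight $1$. Its rank is $q^{g-f}$.

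By nondegeneracy, twisting $V_0$ by the universal character amounts to an inner automorphism of $\mathcal H_0$. So $W_0$ is $K_0$-invariant.

The representation $V_0\otimes V_0^*$ factors through the unipotent group $K_0^D$. Hence $W_0\otimes W_0^*$ is an iterated extension of copies of $\mathcal O_X$. If $E$ is semi-stable, so is $E\otimes W_0\otimes W_0^*$, and therefore so is $E\otimes W_0$.

Finally, the push-out of $\mathcal H_0$ by $t\mapsto t^q$ is commutative, hence split. So $\mathcal H_0$ has a character $\nu$ of weight $q$. The representation $V_0^{\otimes q}\otimes\nu^{-1}$ factors through $K_0^D$ and gives a bundle of degree $0$. Thus $\mu(W_0)\in\frac1q\mathbf Z$. We take $W=W_0\otimes W_1$, with the slope of $W_1$ adjusted as in a). ∎

## 5. Frobenius direct images and the ordinary case

The next lemma concerns modular invariants which do not vanish at a fixed vector. Results of this kind for other representations are proved in [E-K] and [K-S].

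**Lemma 5.1.** *Let $R=k[t]/(t^n)$, and let $\Gamma$ be a finite subgroup of $1+tR$, acting on $R$ by multiplication. Let $\Phi$ be a $\Gamma$-invariant homogeneous polynomial on $R$ with $\Phi(t^{n-1})\neq0$. Then $|\Gamma|$ divides $\deg\Phi$.*

*Proof:* Write the elements of $R$ as $\sum a_it^i$. We prove a stronger statement by induction on $n$: if $m$ is a power of $p$ and $\Phi\in k[a_0,\dots,a_{n-2},a_{n-1}^m]$, then $m|\Gamma|$ divides $\deg\Phi$. This is clear for $n=1$.

For $n\ge2$, let $\Gamma_0$ consist of the elements of $\Gamma$ of the form $1+bt^{n-1}$. Such an element fixes $a_0,\dots,a_{n-2}$ and adds $b^ma_0^m$ to $a_{n-1}^m$. By Euclidean division, $\Phi$ is a polynomial in $a_0,\dots,a_{n-2}$ and
$$\prod_{1+bt^{n-1}\in\Gamma_0}(a_{n-1}^m+b^ma_0^m).$$
Its restriction to the hyperplane $tR=\{a_0=0\}$ therefore involves $a_{n-1}$ only through $a_{n-1}^{m|\Gamma_0|}$. Now apply the induction hypothesis to $\Gamma/\Gamma_0$ acting on $tR\cong k[t]/(t^{n-1})$. ∎

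**Proposition 5.2.** *Let $q$ be a power of $p$ dividing $r$, and put $\Gamma=J[q](k)$. For every $d$, the integer $N(\Gamma)$ is divisible by $q^f$.*

*Proof:* Let $F:X'\to X$ be the Frobenius morphism of degree $q$. Choose $x\in X'$, with local parameter $t$. The fibre of $F_*\mathcal O_{X'}$ at $F(x)$ is $R=k[t]/(t^q)$.

For $\gamma\in\Gamma$ the bundle $F^*\gamma$ is trivial, so $\gamma$ is a line subbundle of $F_*\mathcal O_{X'}$. Its fibre is spanned by a unique $u_\gamma\in1+tR$, and $\gamma\mapsto u_\gamma$ is a homomorphism. Distinct line subbundles have distinct fibres at a general point. So for general $x$ this homomorphism is injective.

Choose a semi-stable bundle $W$ of rank $r/q$ on $X'$ with $\deg F_*W=d$. Then $F_*W$ is semi-stable [M-P]. Embed $W$ in a vector bundle $W'$ so that $W'/W$ has length $1$ at $x$. Lift $W'\to W'/W$ to an $\mathcal O_{X'}$-linear surjection $W'\to R$.

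The bundle $E'=F_*W'$ is $\Gamma$-invariant, and $\gamma$ acts on its fibre by multiplication by $u_\gamma$. The linear forms on this fibre which factor through $R$ form an $R$-module isomorphic to $R$. Its element $t^{q-1}$ corresponds to the Hecke modification $F_*W$.

Lemma 2.2 now gives a $\Gamma$-invariant divisor of degree $N(\Gamma)$ on $\mathbf P(R)$ which misses the point $t^{q-1}$. Its positive and negative parts are invariant. Their equations are invariant too, since the $p$-group $\Gamma$ has no nontrivial character. By Lemma 5.1 both have degree divisible by $|\Gamma|=q^f$. ∎

**(5.3)** *Proof of Theorem A:* By Propositions 3.2 and 3.3, it remains to compute $v(n_G)$.

If $q=1$, then $N(J[s])$ is prime to $p$ by Lemma 1.4, and $v(n_G)=0$ by (1.3).

Suppose $q>1$, so that $f=g$ and $G$ has type A or C. By (1.3), Lemma 1.4 and Proposition 4.2,
$$v(n_G)\le v(N(J[s]))=v(N(J[q]))\le g\,v(q).$$
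In type A, Proposition 5.2 gives the opposite inequality. In type C we have $p=q=2$. Restrict $\iota$ to the first factor, choosing in the others the Frobenius direct image of a line bundle. This point is fixed by $J[2](k)$, so Proposition 5.2 with $r=2$ gives $2^g\mid n_G$.

Finally $v(N_0)\le v(2q)\le g\,v(q)$, so $n_G=\operatorname{lcm}(N_0,q^g)$. ∎

## 6. Cuspidal curves and the Hasse–Witt operator

When $X$ is not ordinary, the group $K_0$ also obstructs descent. To detect this we let the whole Jacobian act on a line of Hecke modifications.

**Proposition 6.1.** *Let $G=\mathbf{PGL}_r$ with $p\mid r$.*

a) *$p^{f+h}$ divides $n_G$.*

b) *If $f+h<g$ and $p$ divides $n_G/N(0)$, then $p^{f+h+1}$ divides $n_G$.*

**(6.2)** Let $F:X'\to X$ be the Frobenius morphism of degree $p$. Choose a general point $x\in X'$, with local parameter $t$. Let $C$ be the curve obtained by replacing $\mathcal O_{X',x}$ by $k+t^2\mathcal O_{X',x}$. Then $F$ factors through a morphism $\rho:C\to X$. The generalized Jacobian of $C$ is an extension
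$$0\to\mathbf G_a\to J_C\to J_{X'}\to0 .$$
Here $z\in\mathbf G_a$ corresponds to the subsheaf $L_z\subset\mathcal O_{X'}$ generated at the cusp by $1+zt$.

Choose $W\subset W'$ as in the proof of Proposition 5.2, with $q=p$. Choose also a local basis of $W'$ in which $W$ is defined by the vanishing at $x$ of the first coordinate. For $z\in k$, let $E_z\subset W'$ consist of the sections whose first coordinate $c_0+c_1t+\cdots$ satisfies $c_1=zc_0$. Put $E_\infty=W$.

These are $\mathcal O_C$-modules, and $E_z=E_0\otimes L_z$. The bundles $\rho_*E_z$, for $z\in\mathbf P^1$, form a line of Hecke modifications of $F_*W'$. Define a morphism from $J_C$ to the stack of vector bundles on $X$ by
$$\psi(L)=\rho_*(E_0\otimes L).$$

Let $\Delta$ be a Cartier divisor of level $n_G$ on $M^d_{\mathbf{PGL}_r}$ which misses the point $F_*W$. We use the same letter for the divisors it induces on $U(r,d)$ and on the stack. On the Hecke line it has degree $n_G$ and misses $\infty$. Hence $\psi^*\Delta$ is defined, and its restriction to $\mathbf G_a$ has degree $n_G$.

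The divisor $\psi^*\Delta$ is invariant under the abelian subvariety $\rho^*J$ of $J_C$. This subvariety has dimension $g$ and maps onto $J_{X'}$. The quotient map is therefore a smooth homomorphism $\varpi:J_C\to\mathbf G_a$, whose restriction to $\mathbf G_a$ is a nonzero additive polynomial $P(z)=\sum b_iz^{p^i}$.

Every component of $\psi^*\Delta$ is a fibre of $\varpi$. So $\psi^*\Delta=\varpi^*\Delta_0$ for a divisor $\Delta_0$ on $\mathbf G_a$, and
$$n_G=\deg P\cdot\deg\Delta_0. \tag{6.2 a}$$

**(6.3)** *Proof of Proposition 6.1 a):* Fix $y_0\ne x$. The function $y\mapsto\varpi(\mathcal O_C(y_0-y))$ is regular on $X'\smallsetminus\{x\}$. We compute its polar part at $x$.

For $y$ near $x$, put $a=t(y)$. The local generator $t-a$ of $\mathcal O_{X'}(-y)$ defines a family of line bundles on $C$ which is regular at $y=x$. Since $t-a=-a(1-t/a)$, this family equals $\mathcal O_C(-y)\otimes L_{-1/a}$ for $y\neq x$. So the polar part is $P(1/t)$.

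Let $e_x\in H^1(X',\mathcal O_{X'})$ be the class of the polar part $1/t$, and let $\phi$ be the Frobenius operator on this space. We have shown that $\sum b_i\phi^i(e_x)=0$. Thus the span $T_x$ of the $\phi^i(e_x)$ has dimension at most $v(\deg P)$.

The semi-simple part of $H^1(X',\mathcal O_{X'})$ has dimension $f$. It has only finitely many $\phi$-stable subspaces, since these are defined over $\mathbf F_p$. The lines $ke_x$ describe the canonical image of $X'$, which lies in no hyperplane. So for general $x$, the semi-simple component of $e_x$ generates the whole semi-simple part, and its nilpotent component has nilpotency order exactly $h$. The stable subspace $T_x$ contains both components, so $\dim T_x=f+h$.

Hence $p^{f+h}$ divides $\deg P$, and a) follows from (6.2 a). ∎

**(6.4)** *Proof of Proposition 6.1 b):* It suffices to show that $\psi^*\Delta$ is divisible by $p$. The same then holds for $\Delta_0$, because $\varpi$ is smooth.

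Since $f+h<g$, the nilpotent part of Frobenius has at least two Jordan blocks. So $H^1(\mathcal O_X)\to H^1(\mathcal O_{X'})$ has a kernel of dimension $\ge2$. The kernel of $H^1(\mathcal O_C)\to H^1(\mathcal O_{X'})$ has dimension $1$. Hence there is a nonzero $\xi\in H^1(\mathcal O_X)$ with $\rho^*\xi=0$.

Represent $\xi$ by a cocycle $(y_i-y_j)$, where the $y_i$ are local sections of $\rho_*\mathcal O_C$. Since $\xi\ne0$, the $y_i$ do not lie in $k(X)$, so each of them generates $k(X')$ over $k(X)$. Let $\mathcal P_\xi$ be the corresponding line bundle over $k[\eta]/(\eta^2)$.

By (1.2) and our hypothesis, we can write on $U(r,d)$
$$\Delta=p\Delta_1+{\det}^*D+\operatorname{div}(u), \tag{6.4 a}$$
where $\Delta_1$ and $\det^*D$ are Cartier divisors missing the point $F_*W$. The rational function $u$ is then invertible at that point.

Tensor product with $\mathcal P_\xi$ preserves $\Delta$. It preserves $p\Delta_1$, because derivations kill $p$-th powers, and it preserves $\det^*D$, because $r\xi=0$. So it multiplies $u$ by a constant. As $F_*W\otimes\mathcal P_\xi$ is a constant family, this constant is $1$.

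Let $E=\psi(L)$ with $L$ general, so that $E$ is semi-stable and $u$ is invertible at $E$. The operators $w\mapsto[w,y_i]$ glue to an endomorphism $\partial$ of $\mathcal End(E)$. Consider the deformation of $E$ over $k[\epsilon]/(\epsilon^2)$ given by a cocycle $(w_{ij})$. Tensor it with $\mathcal P_\xi$ and change the local trivializations by $1+\eta y_i$. The transition maps become
$$(1-\eta y_i)(1+\epsilon w_{ij})(1+\eta y_i)=1+\epsilon w_{ij}+\epsilon\eta\,\partial(w_{ij}).$$
The invariance of $u$ therefore implies that the linear form $du$ on $H^1(\mathcal End\,E)$ vanishes on the image of $H^1(\partial)$.

We claim that this image contains the image of $d\psi:H^1(\rho_*\mathcal O_C)\to H^1(\mathcal End\,E)$. At the generic point, $\mathcal End(E)$ is a free module over
$$k(X')\otimes_{k(X)}k(X')=k(X')[\partial]/(\partial^p).$$
Thus generically $\rho_*\mathcal O_C\subset\operatorname{Ker}\partial\subset\operatorname{Im}\partial$. The sheaf $\mathcal C=\rho_*\mathcal O_C\cap\operatorname{Im}\partial$ therefore has finite colength in $\rho_*\mathcal O_C$. The maps
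$$H^1(\mathcal C)\to H^1(\rho_*\mathcal O_C),\qquad H^1(\mathcal End\,E)\to H^1(\operatorname{Im}\partial)$$
are both surjective, which proves the claim.

Hence $d(u\circ\psi)=0$, so $u\circ\psi$ is a $p$-th power. The differential of $\det\circ\,\psi$ is induced by the trace $\rho_*\mathcal O_C\to\mathcal End(E)\to\mathcal O_X$. This trace vanishes because $k(X')/k(X)$ is inseparable. So the local equations of $\psi^*\det^*D$ are $p$-th powers as well. By (6.4 a), $\psi^*\Delta$ is divisible by $p$. ∎

## 7. The Picard group of $M^d_{\mathbf{PGL}_r}$ for non-ordinary curves

We need a substitute for Proposition 4.2 which makes no assumption on the $p$-rank.

**Proposition 7.1.** *Let $q$ be the largest power of $p$ dividing $r$, and assume $q\mid d$. For every curve $X$, the bundle $\mathcal L^{2q^g}$ descends to $M(r,d)/J[q]$.*

*Proof:* Put $K=J[q]$ and $M=M(r,d)$. The morphism $J\times M\to U(r,d)$ given by $(\alpha,E)\mapsto E\otimes\alpha^{-1}$ is invariant under the diagonal action of $K$. The pull back of $\Theta$ is therefore $K$-linearized.

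By (1.1) and the see-saw principle, this pull back has the form $\mathcal A\boxtimes\mathcal L$. The class of $\mathcal A$ is $r^2/(r,d)$ times the principal polarization. The $p$-part of this integer is $q$, so the theta group $\mathcal H$ of $\mathcal A$ over $K$ is nondegenerate. It acts with weight $1$ on $\mathcal A$, hence with weight $-1$ on $\mathcal L$. With $V$ as in (4.1), the bundle $\mathcal V=V\otimes\mathcal L$ is $K$-linearized, of rank $q^g$.

Let $m\in M$, with stabilizer $S\subset K$. We first show that the $S$-module $\mathcal V_m$ is self-dual. By (4.1), $H^0(K,\mathcal A|_K)\cong V^{\oplus q^g}$. Hence $\mathcal V_m^{\oplus q^g}$ is the space of sections of the $S$-linearized line bundle $\mathcal A\boxtimes\mathcal L$ on $K\times\{m\}$. This line bundle descends to the finite scheme $K/S$, where it is trivial. So $\mathcal V_m^{\oplus q^g}\cong\mathcal O(K)$ as an $S$-module. The regular representation $\mathcal O(K)$ is self-dual, and by Krull–Schmidt so is $\mathcal V_m$.

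We thus have an equivariant isomorphism $\mathcal V^*\to\mathcal V$ over the orbit $K/S$. It is an invariant section of $V\otimes(V\otimes\mathcal L^2)$ over this orbit. The second factor has weight $-1$, and by (4.1) the functor $T\mapsto(V\otimes T)^K$ is exact on representations of weight $-1$. So the section extends to an invariant section over a $K$-stable affine neighborhood of the orbit.

Its determinant is an invariant generator of $(\det\mathcal V)^2\cong\mathcal L^{2q^g}$ near the orbit. Since $m$ is arbitrary, this line bundle descends. ∎

**(7.2)** *Proof of Theorem B:* Put $e=\min(g,f+h+1)$. Since $e\ge2\ge v(N_0)$, Propositions 3.2 and 3.3 reduce us to proving $v(n_G)=e$. By Lemma 1.4, $v(n_G)=v(N(J[p]))$.

The Dieudonné module of $J[p]$ is $H^1_{dR}(X)$ [O], on which Frobenius factors through the quotient $H^1(\mathcal O_X)$. Hence the $(h+1)$-st power of Frobenius kills $J[p]^0$.

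Suppose that $p$ is odd and divides $d$. Then $N(0)$ is prime to $p$. Lemma 1.4 gives $v(n_G)\le f+h+1$, and Proposition 7.1 gives $v(n_G)\le g$.

Suppose that $f\ge2$. Proposition 4.2 gives $v(n_G)\le g$ and $v(N(K_1))\le f$. Lemma 1.4, applied to $K_1\subset J[p]$, then gives $v(n_G)\le f+h+1$. So $v(n_G)\le e$ in both cases.

Conversely, $v(n_G)\ge f+h\ge1$ by Proposition 6.1 a). This concludes the proof if $f+h=g$. It also shows that $p$ divides $n_G/N(0)$: either $v(N(0))=0$, or $v(N(0))=1$ and $f\ge2$. If $f+h<g$, Proposition 6.1 b) therefore gives $v(n_G)\ge f+h+1=e$. ∎

*Remark 7.3.* For any curve, the arguments of (5.3) give $q^f\mid n_G$ in types A and C, and $v(n_G)\le g\,v(q)$ when $f\ge2$. For non-ordinary curves with $p\mid s$, we have not determined $v(n_G)$ in general outside the range of Theorem B. In particular the case $p^2\mid r$ remains open for such curves. For $\mathbf{PSO}_{2l}$ in characteristic $2$, our upper bounds fail at (1.3), because a semi-stable orthogonal bundle can be unstable as a vector bundle.
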